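# A Compactness Proof of the Logical Characterization of Bisimilarity for Nondeterministic Labeled Markov Processes

Claude

*Autonomous unpublished manuscript*

**Abstract**

D'Argenio, Sánchez Terraf and Wolovick proved that, for image finite nondeterministic labeled Markov processes (NLMP) with an analytic state space and countably many labels, traditional, state and event bisimilarity all coincide with equivalence in a finitary modal logic. Their proof combines Dynkin's theorem with the unique structure theorem for analytic spaces, as do the streamlined proofs found later for deterministic processes. We replace both tools by one compactness argument: outside a set of small probability, every measurable set that respects logical equivalence is a *finite* Boolean combination of formulas. The proof starts from the definitions and uses only elementary facts about measures on metric spaces. It also applies to coanalytic state spaces, where the unique structure theorem can fail.

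## 1 Introduction

Labeled Markov processes (LMP) model probabilistic systems with a continuous state space. On analytic spaces, their bisimilarity is characterized by a small modal logic without negation (Desharnais et al. 2002; Danos et al. 2006). D'Argenio, Sánchez Terraf and Wolovick (2010) added internal nondeterminism to the model and found that there are then three notions of bisimilarity, which differ in general. Their main theorem (Theorem 4.10 there) states that for image finite processes on analytic spaces the three notions agree and a finitary logic characterizes them.

The difficulty in such a theorem lies in one step. Formulas can only show that two measures agree on the sets that formulas define. Bisimulation asks them to agree on *all* measurable sets closed under logical equivalence. D'Argenio et al. (2010) close this gap in two stages. Dynkin's $\pi$-$\lambda$ theorem carries the agreement to the $\sigma$-algebra generated by the formulas. A form of the unique structure theorem, going back to Blackwell (1956), then shows that this $\sigma$-algebra contains every measurable set closed under logical equivalence. The second stage rests on Lusin's separation theorem and on the behavior of analytic sets under Borel maps.

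Later treatments keep this route. Sánchez Terraf (2012) singles it out as one of the cleanest available. The simplified proofs for LMP by Fijalkow et al. (2017) and Clerc et al. (2019) use the same two theorems, and so does the categorical version of Komorida et al. (2021).

In this paper we observe that the route establishes more than is needed. To compare two measures on a set, it is enough to approximate the set; there is no need to place it in a $\sigma$-algebra. So we discard a set of small measure and are left with a compact space in which the given set and all formulas are clopen. There, finitely many formulas determine the set, and inclusion–exclusion finishes the argument. Neither of the two stages above is used, and no descriptive set theory is required. We also prove soundness directly, without the infinitary logic through which the original proof passes.

The ingredients are classical. The compact set comes from Lusin's *continuity* theorem, whose version for analytic spaces is in textbooks (see Bogachev 2007, Ch. 7). We include its short proof, which is Ulam's tightness argument run with outer measure, as in Choquet's capacitability theorem. Approximating saturated sets by means of compact ones is the idea behind the perfect measures of Gnedenko and Kolmogorov (1954). The treatment of finite branching is that of Hennessy and Milner (1985), in the form given to it by D'Argenio et al. (2010).

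The closest earlier work we know is by Pachl and Sánchez Terraf (2021, Sec. 3). They use inner regularity, together with the universal measurability of analytic sets and an extension theorem of Strassen type, to build semipullbacks of LMP over universally measurable spaces. Perfect measures also appear in the work of Luckhardt et al. (2025) on bisimulation pseudometrics. Our contribution is the elementary proof of the logical characterization that results from putting the classical ingredients together.

The proof consists of Lemmas 2.1, 2.2, 3.1, 4.1 and 4.2. Section 5 discusses the hypotheses.

## 2 Measures and Compactness

In this section we fix notation and do all the measure theory that the main theorem requires.

### 2.1 Relations and $\sigma$-algebras

Let $(S,\Sigma)$ be a measurable space. A set *separates* two points if it contains exactly one of them. For a family $\mathcal F$ of subsets of $S$, we write $s\,\mathcal R(\mathcal F)\,t$ if no member of $\mathcal F$ separates $s$ and $t$. The sets that do not separate two given points form a $\sigma$-algebra, so $\mathcal R(\mathcal F)=\mathcal R(\sigma(\mathcal F))$.

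Given a symmetric relation $R$, a set is *$R$-closed* if it separates no $R$-related pair. The $R$-closed members of $\Sigma$ form a $\sigma$-algebra $\Sigma(R)$.

We write $\Delta(S)$ for the set of probability measures on $(S,\Sigma)$. For a sub-$\sigma$-algebra $\Lambda\subseteq\Sigma$, we let $\Delta(\Lambda)$ be the least $\sigma$-algebra on $\Delta(S)$ that makes $\mu\mapsto\mu(Q)$ measurable for each $Q\in\Lambda$. Measures that agree on $\Lambda$ are not separated by its generators, hence

$$\text{measures that agree on }\Lambda\text{ belong to the same members of }\Delta(\Lambda). \tag{1}$$

### 2.2 Analytic spaces

An *analytic space* is a metrizable space that is a continuous image of a Polish space. We equip it with its Borel $\sigma$-algebra, and we identify isomorphic measurable spaces. (Remark 5.1 removes the requirement of metrizability.)

We use two basic properties of a finite Borel measure $\rho$ on an arbitrary metrizable space $S$.

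**(a)** *For each Borel set $A$ and $\eta>0$ there are closed sets $C\subseteq A$ and $D\subseteq S\setminus A$ with $\rho(S\setminus(C\cup D))<\eta$.* This is the regularity of $\rho$ (Billingsley 1999, Theorem 1.1). It holds because the sets with this property form a $\sigma$-algebra containing the closed sets.

**(b)** *The outer measure $\rho^*(X)=\min\{\rho(B)\mid X\subseteq B,\ B\text{ Borel}\}$ satisfies $\rho^*(\bigcup_m X_m)=\sup_m\rho^*(X_m)$ for increasing sequences.* To see this, take $B_m$ attaining the minimum for $X_m$. The sets $\bigcap_{l\ge m}B_l$ also attain it, and they increase.

The next lemma is Lusin's continuity theorem. It is the only place where analyticity is used.

**Lemma 2.1.** *Let $\rho$ be a finite Borel measure on an analytic space $S$, let $A_0,A_1,\dots$ be Borel sets, and let $\varepsilon>0$. There is a compact $K\subseteq S$ such that $\rho(S\setminus K)\le\varepsilon$ and each $A_n\cap K$ is clopen in $K$.*

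*Proof.* Apply (a) to $A_n$ with $\eta=\varepsilon 2^{-n-1}$, obtaining $C_n$ and $D_n$. The set $C=\bigcap_n(C_n\cup D_n)$ is closed, each $A_n\cap C$ is clopen in $C$, and $\rho(C)>c$, where $c=\rho(S)-\varepsilon$. It suffices to find a compact $K\subseteq C$ with $\rho(K)\ge c$.

Let $p$ be a continuous map from a complete separable metric space $P$ onto $S$. We choose sets $p^{-1}(C)=P_0\supseteq P_1\supseteq\cdots$ with $\rho^*(p(P_k))>c$. Given $P_{k-1}$, cover it by a sequence of balls of radius $1/k$. By (b), the part of $P_{k-1}$ lying in finitely many of these balls still has an image of outer measure greater than $c$. Let $P_k$ be this part, and put

$$K=\bigcap_k\overline{p(P_k)}.$$

Then $K$ is a closed subset of $C$. It is a decreasing intersection of sets of measure greater than $c$, so $\rho(K)\geq c$.

To see that $K$ is compact, fix a compatible metric on $S$ and take a sequence $(y_k)_{k\ge1}$ in $K$. Choose $x_k\in P_k$ with $p(x_k)$ within $1/k$ of $y_k$. For each $i\geq 1$, all but finitely many $x_k$ lie in $P_i$, hence in finitely many balls of radius $1/i$. Thus $(x_k)$ is totally bounded, and a subsequence converges to some $x\in P$. The corresponding subsequence of $(y_k)$ converges to $p(x)$, which lies in $K$ since $K$ is closed. □

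We can now take the step that usually calls for the theorems of Dynkin and Blackwell.

**Lemma 2.2.** *Let $(S,\Sigma)$ be analytic. Let $\mathcal F\subseteq\Sigma$ be countable, contain $S$, and be closed under finite intersections. If $\mu,\nu\in\Delta(S)$ agree on $\mathcal F$, then they agree on $\Sigma(\mathcal R(\mathcal F))$.*

*Proof.* Write $\mathcal F=\{F_1,F_2,\dots\}$ and fix $Q\in\Sigma(\mathcal R(\mathcal F))$ and $\varepsilon>0$. Let $K$ be given by Lemma 2.1 for the measure $\mu+\nu$ and the sets $Q,F_1,F_2,\dots$

Since $Q$ is $\mathcal R(\mathcal F)$-closed, every pair in the compact space $(K\cap Q)\times(K\setminus Q)$ is separated by some $F_n$. The pairs separated by a given $F_n$ form an open subset of this space. Hence finitely many sets $F_1,\dots,F_N$ separate all the pairs. These sets partition $S$ into finitely many cells. If $E$ is the union of the cells that meet $K\cap Q$, then

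$$E\cap K=Q\cap K.$$

The indicator of a cell is a product of factors $\mathbf 1_{F_n}$ and $1-\mathbf 1_{F_n}$. Multiplying out, it is a linear combination of indicators of members of $\mathcal F$. Therefore $\mu(E)=\nu(E)$, and

$$|\mu(Q)-\nu(Q)|\le\mu(S\setminus K)+\nu(S\setminus K)\le\varepsilon .$$

As $\varepsilon$ was arbitrary, $\mu(Q)=\nu(Q)$. □

## 3 Processes and Their Bisimulations

The definitions in this section are those of D'Argenio et al. (2010), with each measurability condition stated on generators.

### 3.1 The processes

Suppose that $T_a(s)\subseteq\Delta(S)$ is given for each label $a\in L$ and state $s\in S$. For $\xi\subseteq\Delta(S)$, put

$$\langle a\rangle\xi=\{s\in S\mid T_a(s)\cap\xi\ne\varnothing\}.$$

This is the set denoted by $T_a^{-1}(H_\xi)$ in the original paper.

**Definition 3.1.** The structure $(S,\Sigma,\{T_a\mid a\in L\})$ is an *NLMP* if $T_a(s)\in\Delta(\Sigma)$ and $\langle a\rangle\xi\in\Sigma$ for all $a\in L$, $s\in S$ and $\xi\in\Delta(\Sigma)$. It is *image finite* if every $T_a(s)$ is finite.

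### 3.2 The three bisimilarities

**Definition 3.2.** Fix an NLMP.

1. A symmetric relation $R$ is a *traditional bisimulation* if, whenever $s\,R\,t$ and $a\in L$, each $\mu\in T_a(s)$ agrees on $\Sigma(R)$ with some $\nu\in T_a(t)$.
2. A symmetric relation $R$ is a *state bisimulation* if $\langle a\rangle\xi$ is $R$-closed for all $a\in L$ and $\xi\in\Delta(\Sigma(R))$.
3. A sub-$\sigma$-algebra $\Lambda\subseteq\Sigma$ is an *event bisimulation* if $\langle a\rangle\xi\in\Lambda$ for all $a\in L$ and $\xi\in\Delta(\Lambda)$.

We write $s\sim_t t$ (respectively $s\sim_s t$) if some traditional (respectively state) bisimulation relates $s$ and $t$. We write $s\sim_e t$ if $s\,\mathcal R(\Lambda)\,t$ for some event bisimulation $\Lambda$.

**Lemma 3.1.** *In every NLMP, ${\sim_t}\subseteq{\sim_s}\subseteq{\sim_e}$.*

*Proof.* Let $R$ be a traditional bisimulation, $s\,R\,t$, and $\xi\in\Delta(\Sigma(R))$. If $\mu\in T_a(s)\cap\xi$, the matching $\nu\in T_a(t)$ lies in $\xi$ by (1). So $\langle a\rangle\xi$ is $R$-closed, and $R$ is a state bisimulation.

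Now let $R$ be a state bisimulation. For $\xi\in\Delta(\Sigma(R))$, the set $\langle a\rangle\xi$ is measurable and $R$-closed, so it belongs to $\Sigma(R)$. Thus $\Sigma(R)$ is an event bisimulation, and it separates no $R$-related pair. □

## 4 The Logical Characterization

The finitary logic $\mathcal L_f$ has the formulas

$$\varphi\ \equiv\ \top\ \mid\ \varphi_1\wedge\varphi_2\ \mid\ \langle a\rangle[\bowtie_i q_i\,\varphi_i]_{i=1}^n ,$$

where $a\in L$, $n\geq1$, ${\bowtie_i}\in\{<,>\}$ and $q_i\in\mathbb Q\cap[0,1]$. They are interpreted by $[\![\top]\!]=S$, $[\![\varphi_1\wedge\varphi_2]\!]=[\![\varphi_1]\!]\cap[\![\varphi_2]\!]$, and

$$[\![\langle a\rangle[\bowtie_i q_i\,\varphi_i]_{i=1}^n]\!]=\langle a\rangle\{\mu\mid\mu([\![\varphi_i]\!])\bowtie_i q_i\text{ for }i=1,\dots,n\}.$$

We write $[\![\mathcal L_f]\!]$ for the family of all sets $[\![\varphi]\!]$, and $\mathcal R(\mathcal L_f)$ for logical equivalence, that is, for $\mathcal R([\![\mathcal L_f]\!])$.

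### 4.1 Soundness and completeness

**Lemma 4.1.** *Every event bisimulation $\Lambda$ contains $[\![\mathcal L_f]\!]$. In particular, $[\![\mathcal L_f]\!]\subseteq\Sigma$ and ${\sim_e}\subseteq\mathcal R(\mathcal L_f)$.*

*Proof.* We use induction on formulas. The cases $\top$ and $\wedge$ hold because $\Lambda$ is a $\sigma$-algebra. If each $[\![\varphi_i]\!]$ is in $\Lambda$, then the set $\xi$ of measures satisfying the $n$ bounds is in $\Delta(\Lambda)$, so $\langle a\rangle\xi\in\Lambda$. Finally, $\Sigma$ is itself an event bisimulation by Definition 3.1. □

For the converse, Lemma 2.2 reduces the problem to the usual Hennessy–Milner argument.

**Lemma 4.2.** *In an image finite NLMP with countably many labels and an analytic state space, $R=\mathcal R(\mathcal L_f)$ is a traditional bisimulation.*

*Proof.* The family $[\![\mathcal L_f]\!]\subseteq\Sigma$ is countable, contains $S$, and is closed under finite intersections.

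Let $s\,R\,t$ and $\mu\in T_a(s)$. The formula $\langle a\rangle[{>}0\,\top]$ holds at $s$, hence at $t$, so $T_a(t)=\{\nu_1,\dots,\nu_n\}$ with $n\ge1$. Suppose that no $\nu_i$ agrees with $\mu$ on $\Sigma(R)$. By Lemma 2.2, for each $i$ there is a formula $\varphi_i$ with $\mu([\![\varphi_i]\!])\ne\nu_i([\![\varphi_i]\!])$. Choose a rational $q_i$ strictly between these two numbers, and choose $\bowtie_i$ so that $\mu([\![\varphi_i]\!])\bowtie_i q_i$.

Then $\mu$ satisfies all $n$ bounds, while $\nu_i$ violates the $i$-th. So $\langle a\rangle[\bowtie_i q_i\,\varphi_i]_{i=1}^n$ holds at $s$ and fails at $t$, a contradiction. □

This gives the main theorem.

**Theorem 4.3** (D'Argenio et al. 2010, Theorem 4.10)**.** *Let $(S,\Sigma,\{T_a\mid a\in L\})$ be an image finite NLMP with $(S,\Sigma)$ analytic and $L$ countable. Then*

$${\sim_t}\;=\;{\sim_s}\;=\;{\sim_e}\;=\;\mathcal R(\mathcal L_f).$$

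*Proof.* By Lemmas 3.1, 4.1 and 4.2, ${\sim_t}\subseteq{\sim_s}\subseteq{\sim_e}\subseteq\mathcal R(\mathcal L_f)\subseteq{\sim_t}$. □

The original statement leaves the countability of $L$ implicit. Its proof uses it through hypothesis (iii) of Lemma 4.8 there, and Example 5.1 below shows that the statement is false without it.

### 4.2 The infinitary logic

D'Argenio et al. (2010, Theorem 4.5) also characterize event bisimilarity on arbitrary NLMP. We did not need that result, but it can be recorded in a few lines. The argument is theirs, condensed, with a direct appeal to Dynkin's theorem in place of the lemma they cite for this purpose.

The logic $\mathcal L$ has state formulas $\varphi\equiv\top\mid\varphi_1\wedge\varphi_2\mid\langle a\rangle\psi$ and measure formulas $\psi\equiv\bigvee_{i\in\mathbb N}\psi_i\mid\neg\psi\mid[\varphi]_{\ge q}$, with $q\in\mathbb Q\cap[0,1]$. The connectives have their usual meaning, $[\![\langle a\rangle\psi]\!]=\langle a\rangle[\![\psi]\!]$, and $[\![[\varphi]_{\ge q}]\!]=\{\mu\mid\mu([\![\varphi]\!])\ge q\}$. Let $[\![\mathcal L]\!]$ be the family of sets defined by state formulas.

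**Proposition 4.4.** *In every NLMP, ${\sim_e}=\mathcal R([\![\mathcal L]\!])$.*

*Proof.* If $\Lambda$ is an event bisimulation, a simultaneous induction gives $[\![\varphi]\!]\in\Lambda$ and $[\![\psi]\!]\in\Delta(\Lambda)$. So it suffices to show that $\Lambda_0=\sigma([\![\mathcal L]\!])$ is an event bisimulation.

The sets $[\![\psi]\!]$ form a $\sigma$-algebra $\mathcal A$ on $\Delta(S)$. The sets $Q\in\Sigma$ for which $\mu\mapsto\mu(Q)$ is $\mathcal A$-measurable include the $\pi$-system $[\![\mathcal L]\!]$, and they are closed under complements and countable disjoint unions. By Dynkin's theorem they include $\Lambda_0$. Hence each $\xi\in\Delta(\Lambda_0)$ is some $[\![\psi]\!]$, and $\langle a\rangle\xi=[\![\langle a\rangle\psi]\!]\in\Lambda_0$. □

## 5 The Hypotheses and a Counterexample

Nothing in this section is needed for Theorem 4.3.

### 5.1 The state space

**Remark 5.1.** Definition 4.2 of D'Argenio et al. (2010) mentions no separation axiom. Theorem 4.3 also holds under that literal reading, and indeed whenever there is a measurable surjection $p$ from a Polish space $P$ onto $(S,\Sigma)$.

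Only Lemma 2.2 has to be checked. Define $h:S\to\{0,1\}^{\mathbb N}$ by $h=(\mathbf 1_Q,\mathbf 1_{F_1},\mathbf 1_{F_2},\dots)$. A Borel map from a Polish space to a second countable space is continuous for some finer Polish topology (Kechris 1995, Theorem 13.11). Applying this to $h\circ p$ shows that $h(S)$ is analytic in our sense.

The images of $\mu$ and $\nu$ on $h(S)$ agree on the finite intersections of the sets $\{z\in h(S)\mid z_n=1\}$, $n\ge1$. The set $\{z\in h(S)\mid z_0=1\}$ is closed under the relation that these sets induce, because $Q$ is $\mathcal R(\mathcal F)$-closed. Lemma 2.2 on $h(S)$ now gives $\mu(Q)=\nu(Q)$.

**Remark 5.2.** Call a finite measure *tight* if there are compact sets whose complements have arbitrarily small measure. For a tight $\rho$ on any metrizable space, Lemma 2.1 follows by intersecting $C$ with such a compact set. So Theorem 4.3 holds on every metrizable state space, provided that the transition measures are tight.

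Tightness is automatic on universally measurable subsets of Polish spaces, and in particular on coanalytic ones. This is the class for which Pachl and Sánchez Terraf (2021) construct semipullbacks of LMP. The unique structure theorem fails on some coanalytic spaces (Maitra 1970), so the proof above does not contain that theorem in disguise.

### 5.2 The set of labels

Fijalkow et al. (2017) showed that the logical characterization for LMP can fail with uncountably many labels. For completeness we give an example in the present setting. It is the process $\mathbf S_2$ of D'Argenio et al. (2010), simplified and made image finite by the use of uniform distributions.

**Example 5.1.** Let $S=[0,1]\cup[2,3]\cup\{s,t\}$, where $s=4$ and $t=5$, with its Borel sets. Let $L=\{a\}\cup[0,1]$. Let $\lambda$ and $\lambda'$ be the uniform distributions on $[0,1]$ and $[2,3]$, and put

$$T_a(s)=\{\lambda\},\qquad T_a(t)=\{\lambda'\},\qquad T_r(r)=\{\delta_r\}\quad(r\in[0,1]).$$

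All other transition sets are empty. Singletons of measures are measurable, since a measure on $S$ is determined by its distribution function at the rationals. Every set $\langle c\rangle\xi$, $c\in L$, is finite. So this is an image finite NLMP on a compact metric space.

Let $\Lambda$ consist of the countable or cocountable sets that do not separate $s$ and $t$. The measures $\lambda$ and $\lambda'$ agree on $\Lambda$, so by (1) the set $\langle a\rangle\xi$ is $\varnothing$ or $\{s,t\}$ for every $\xi\in\Delta(\Lambda)$. Also $\langle r\rangle\xi\subseteq\{r\}$. Hence $\Lambda$ is an event bisimulation, and $s\sim_e t$.

On the other hand, let $R$ be any state bisimulation. Each $\{r\}=\langle r\rangle\Delta(S)$ is $R$-closed, so $[0,1]\in\Sigma(R)$. Then $\{s\}=\langle a\rangle\{\mu\mid\mu([0,1])=1\}$ is $R$-closed as well. Hence $s\not\sim_s t$.

## 6 Concluding remarks

Each hypothesis of Theorem 4.3 now has a single use. Analyticity provides a compact set of almost full measure. The countability of the labels lets all formulas be clopen on one such set. Image finiteness lets a single modality exclude all the transitions of a state.

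Some assumption on the state space is unavoidable, since state and event bisimilarity differ already for LMP over general measurable spaces (Sánchez Terraf 2011). Likewise, for countably infinite branching there is in general no countable logic with measurable semantics that characterizes bisimilarity (Sánchez Terraf 2012). Within these limits, the only property of the state space that the proof needs is that finite measures on it are tight.
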